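# Reflection symmetry of Brakke flows out of cones, via hyperbolic distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of L. Chen's theorem that a Brakke flow out of a symmetric double cone of entropy less than two stays symmetric and is smooth off the plane of symmetry. The known proof rests on the Hopf lemma without smoothness of Choi, Haslhofer, Hershkovits and White. We replace it by one computation with the hyperbolic distance between the flow and its mirror image. The proof also removes the assumption that the flow is smooth for a short time.

## 1. The result

Write points of $\mathbb R^{n+1}$ as $x=(x',z)$, and put $\Pi=\{z=0\}$ and $\bar x=(x',-z)$. "Vertical" refers to the $z$-direction. A *smooth cone* is the cone over the boundary of a smooth open subset of $S^n$. The entropy $\lambda$ is the supremum of the Gaussian areas over all centres and scales, normalized to be $1$ for a hyperplane.

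**Theorem 1.** *Let $\mathcal C\subset\mathbb R^{n+1}$ be a smooth cone, symmetric across $\Pi$, with $\lambda[\mathcal C]<2$. Assume:*

**(G)** *Each vertical line meets $\mathcal C\cap\{z\ge0\}$ at most once, and transversally if $z>0$ at that point.*

*Let $\{\mu_t\}_{t\ge0}$ be an integral, unit-regular, cyclic Brakke flow with $\mu_t\to\mu_0=\mathcal H^n\llcorner\mathcal C$ as $t\to0$. Then every $\mu_t$ is symmetric across $\Pi$, and the flow is smooth away from $\Pi$.*

### Previous results

Chen proved symmetry of smooth flows out of double cones in [C1]. The best previous result for singular flows is [C2, Theorem 1.1]. It has the conclusion of Theorem 1. In place of (G), it assumes that the link has two components, that $\mathcal C\cap\{z>0\}$ is a Lipschitz graph over $\Pi$, and that the flow is smooth on some interval $(0,T)$.

Theorem 1 contains that theorem, even if "Lipschitz graph" only means a locally Lipschitz graph over a subset of $\Pi$. Indeed, such a graph has no vertical tangent plane. So (G) can fail only if some $p\in\mathcal C\cap\{z>0\}$ lies directly above some $q\in\mathcal C\cap\Pi$. Here $q\ne0$, since a graph contains no vertical ray. The sheet through $p$ projects onto a neighbourhood of $q$, so graphicality and symmetry force $\mathcal C=\Pi$ near $q$. A symmetric hypersurface agrees with $\Pi$ near any point where it is tangent to $\Pi$. Hence the link contains the whole component of the equator through $q/|q|$. Then $p,q,\bar p$ lie over three different components of the link, a contradiction.

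The only earlier proof I know is Chen's. It is an open–closed moving plane argument which imports two theorems about singular flows: a strong maximum principle and a Hopf lemma without smoothness [CHHW, Theorems 3.4 and 3.19]. The second carries the main difficulty. Behind it lie a Bernstein theorem for stable singular shrinkers in a half-space and a Plateau problem between two shrinkers.

### What is new

The proof below uses neither of those theorems, no stability theory, no Plateau problem, and no result of [C1, C2]. Its inputs are linear PDE theory and the standard facts in Section 2. It works with a single reflection plane, and short-time smoothness is not needed.

The idea is to compare the flow with its mirror image in the hyperbolic metric of a half-space. A lower bound for this distance controls both the gap between them and the angle at which they meet the boundary. The bound is scale invariant, so it passes to tangent flows. One inequality, Lemma 2, both propagates the bound and shows that a tangent flow obeying it is flat.

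Several ideas are borrowed.

- Reflection is Alexandrov's method. Two-point maximum principles are used as in [A].
- Conformal distances appear in Ilmanen's localized avoidance principle [CCMS, Appendix C] and in the half-space Frankel theorems of Naff and Zhu [NZ].
- Colding and Minicozzi [CM] combine a viscosity inequality for distance with parabolicity.
- The cutoff argument in Section 4 is modelled on the half-space Bernstein theorems of [B, CHHW].

## 2. Standard facts

We denote a flow and its closed spacetime support by the same letter $M$, with time slices $M_t$. A point is *regular* if the flow is smooth with multiplicity one in a spacetime neighbourhood of it. *Unit-regular* means that a point is regular whenever it has a multiplicity-one hyperplane as a tangent flow. *Cyclic* means that almost every slice has no boundary mod 2.

Call a Brakke flow *good* if it is integral, unit-regular and cyclic, with entropy less than $2$. The flow in Theorem 1 is good by Huisken's monotonicity formula.

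On a smooth flow put $\Box=\partial_t-\Delta$, where $\partial_t$ is the normal time derivative. Thus $\Box x=0$ and $\Box|x|^2=-2n$. We write $A$ and $H$ for the vector-valued second fundamental form and mean curvature.

**(F1) Tangent flows.** A good flow has tangent flows at every $(x,t)\in M$ after the initial time. For negative times they have the form $\sqrt{-t}\,\Sigma$, where $\Sigma$ is a nonzero integral varifold with $H=-x^\perp/2$ [W1]. In particular, $\operatorname{dist}(x,M_\tau)\to0$ as $\tau\uparrow t$. Tangent flows are again good [SW, W2]. We call $\Sigma$ a *good shrinker* if it is nonzero and $\sqrt{-t}\,\Sigma$, $t<0$, is a good flow.

**(F2) Half-spaces.** *A good shrinker contained in a half-space $\{x\cdot e\ge0\}$ is the boundary hyperplane with multiplicity one.*

The first variation along $e^{-|x|^2/4}e$ gives $\int_\Sigma(x\cdot e)\,e^{-|x|^2/4}=0$. So $\Sigma$ lies in the hyperplane. The constancy theorem and $\lambda<2$ finish the proof.

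**(F3) Singular set.** *The singular set of a good shrinker has dimension at most $n-3$, and is empty if $n\le2$.*

The argument is standard and is also used in [C2]. Tangent cones of $\Sigma$ are stationary and cyclic, with entropy less than $2$. A cone of the form $\mathbb R^{n-1}\times(\text{rays})$ has an even number of rays, fewer than four counted with multiplicity. So it is a multiplicity-one hyperplane. For a cone $\mathbb R^{n-2}\times K$, the link of $K$ therefore consists of disjoint great circles, hence of one. Allard's theorem and dimension reduction [W1] give the claim.

**(F4) Far from the vertex.** *There is $\delta>0$ such that, in $\{x\ne0,\ 0\le t\le\delta|x|^2\}$, the flow of Theorem 1 is a smooth multiplicity-one normal graph over $\mathcal C$ of a function $u$ with $|\nabla^ku|\le C_k\,t\,|x|^{-1-k}$.*

This is pseudolocality [INS, Theorem 1.5 and Remarks 1.6], which holds for unit-regular flows [DH, Remark A.3]. It says that a flow with bounded area ratios which starts as a graph of small slope in a cylinder remains one in a smaller cylinder for a definite time. Initial bounds on the curvature and its derivatives persist there. Apply this at the points of the link, and use shrinking spheres as barriers at the other points of $S^n$. This gives (F4) near $|x|=1$, with constants depending only on $\mathcal C$. Parabolic scaling gives the rest.

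We count the points of $\mathcal C\setminus\{0\}$ at time $0$ as regular.

## 3. The two-point lemma

Let $d$ be the hyperbolic distance on $\{z>0\}$:
$$\cosh d(x,y)=1+\frac{|x-y|^2}{2\,z(x)z(y)}.$$
It is invariant under horizontal translations and dilations. Define
$$G(r)=\int_r^\infty\frac{e^{-2\rho}}{\sinh\rho}\,d\rho .$$
This is a decreasing diffeomorphism of $(0,\infty)$ with $G''=-(2+\coth r)\,G'$.

**Lemma 2.** *Let $M,N$ be good flows and $\tau$ a time after their initial times. Let $p\in M_\tau$ and $q\in N_\tau$ lie in $\{z>0\}$, with $(p,\tau)$ regular. Let $r>0$ be a smooth function on $M$ near $(p,\tau)$. Suppose that*
$$d(x,y)\ge r(x,t)\qquad(x\in M_t,\ y\in N_t,\ t\le\tau)$$
*near $(p,q,\tau)$, with equality at $(p,q,\tau)$. Then:*

*(a) $\Box\big(zG(r)\big)\le0$ at $(p,\tau)$;*

*(b) if $r$ is constant, then $A_M=0$ at $(p,\tau)$.*

*Proof.* Regard $\mathbb R^{n+1}$ as $\mathbb R^{n+1}\times\{0\}$ in Minkowski space, with $\langle(a,\alpha),(b,\beta)\rangle=a\cdot b-\alpha\beta$. Define on $M$
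$$P=(x',\,z\cosh r,\,z\sinh r).$$
The hypothesis says that
$$E(x,y,t):=\tfrac12\langle P-y,P-y\rangle=z(x)z(y)\big(\cosh d(x,y)-\cosh r\big)\ge0,$$
with equality at $(p,q,\tau)$.

Put $\varrho=z\sinh r$, and let $x$ follow a smooth path in $M$ through $(p,\tau)$. Then $E\ge0$ says that, near $q$ and for $t\le\tau$, the set $N_t$ avoids the open Euclidean ball with centre $(x',z\cosh r)$ and radius $\varrho$. This ball moves smoothly and touches $q$ at time $\tau$. So the tangent flows of $N$ at $(q,\tau)$ lie in a half-space for negative times. By (F2), $(q,\tau)$ is regular.

We may now differentiate at $(p,q,\tau)$. There $P-q=\varrho\,\ell$, where $\ell=(\nu,1)$ is a null vector. Choose an orthonormal basis $e_i$ of $T_pM_\tau$ with $\partial_ir=0$ for $i>1$. The first derivatives of $E$ vanish, so $\ell$ is orthogonal to $T_qN_\tau$ and to each $\partial_iP$. Since $\ell^\perp=T_qN_\tau\oplus\mathbb R\ell$, we have $\partial_iP\in b_i+\mathbb R\ell$ for some $b_i\in T_qN_\tau$, and
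$$b_i\cdot b_j=\langle\partial_iP,\partial_jP\rangle=\delta_{ij}-z^2\,\partial_ir\,\partial_jr .$$
So there is an orthonormal basis $f_i$ of $T_qN_\tau$ with $b_i=|b_i|f_i$. It satisfies
$$\sum_i|b_i-f_i|^2=(1-|b_1|)^2\le1-|b_1|^2=z^2|\nabla r|^2.\tag{1}$$

The time derivative of $E$ and its Hessian on $M_\tau\times N_\tau$ are
$$\partial_tE=\varrho\,\langle\ell,\partial_tP-H_N\rangle,$$
$$\nabla^2E\big((e,f),(\tilde e,\tilde f)\big)=\langle\partial_eP-f,\partial_{\tilde e}P-\tilde f\rangle+\varrho\,\langle\ell,\nabla^2P(e,\tilde e)-A_N(f,\tilde f)\rangle .$$
At the minimum, $\partial_tE\le0$ and $\nabla^2E\ge0$. Hence
$$0\ge\partial_tE-\sum_i\nabla^2E\big((e_i,f_i),(e_i,f_i)\big)=\varrho\,\langle\ell,\Box P\rangle-\sum_i|b_i-f_i|^2.\tag{2}$$

(a) Since $\Box z=0$, every smooth function $F$ satisfies
$$\Box\big(zF(r)\big)=F'(r)\,\Box(zr)-F''(r)\,z|\nabla r|^2.\tag{3}$$
Put $\alpha=\cosh r-\nu_z\sinh r$ and $\beta=\sinh r-\nu_z\cosh r$, where $\nu_z$ is the vertical component of the unit vector $\nu$. Then $\alpha\ge e^{-r}$ and $|\beta|\le\alpha$. By (1)–(3),
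$$-\alpha\,\Box(zr)+\beta\,z|\nabla r|^2=\langle\ell,\Box P\rangle\le\frac{z|\nabla r|^2}{\sinh r}.$$
Dividing by $\alpha$ gives $\Box(zr)\ge-(2+\coth r)\,z|\nabla r|^2$. Now apply (3) with $F=G$.

(b) If $r$ is constant, then $P=Lx$, where $L$ is a linear isometry of $\mathbb R^{n+1}$ onto a spacelike hyperplane. Thus $\Box P=0$ and $b_i=f_i$, and equality holds in (2). So each $(e_i,f_i)$ lies in the kernel of $\nabla^2E$. Pairing it with $(e_j,0)$ gives
$$\langle\ell,LA_M(e_i,e_j)\rangle=0.$$
If $A_M\ne0$, then $\ell$ is orthogonal to all of $L(\mathbb R^{n+1})$. This is impossible for a nonzero null vector. ∎

## 4. Shrinkers that avoid their mirror image

**Lemma 3.** *Let $\Sigma$ be a good shrinker. Let $\Sigma_1$ be the part of its support in $\{z>0\}$, and $\Sigma_2$ the mirror image of the part in $\{z<0\}$. If $d\ge\kappa>0$ on $\Sigma_1\times\Sigma_2$, then $\Sigma$ is a non-vertical hyperplane with multiplicity one.*

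*Proof.* If $\Sigma_1$ or $\Sigma_2$ is empty, use (F2). Otherwise let $S$ be the regular part of $\Sigma_1$, and define on $S$
$$v=G\big(d(\cdot,\Sigma_2)\big),\qquad w=z^2e^{-|x|^2/4}.$$
Then $v$ is locally Lipschitz and $0<v\le G(\kappa)$.

Suppose a smooth function $\psi$ touches $v$ from above at $p$, and let $q\in\Sigma_2$ be $d$-nearest to $p$. Apply Lemma 2(a) at time $-1$ to $\sqrt{-t}\,\Sigma$ and its mirror image, with $G(r(x,t))=\psi(x/\sqrt{-t})$. At $p$ this gives
$$0\le z\Delta\psi+2\nabla z\cdot\nabla\psi-\tfrac z2\,x\cdot\nabla\psi=\tfrac zw\operatorname{div}(w\nabla\psi).$$
So $\operatorname{div}(w\nabla v)\ge0$ in the viscosity sense. For linear elliptic operators with smooth coefficients, viscosity subsolutions are distributional subsolutions [I]. Testing with $\chi^2v$ gives
$$\int_S\chi^2|\nabla v|^2\,w\le4G(\kappa)^2\int_S|\nabla\chi|^2\,w\tag{4}$$
for Lipschitz $\chi$ with compact support in $S$.

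By (F3) and the bound on area ratios, the singular set has zero capacity: cover it by balls with $\sum\rho_k^{n-2}$ small and cut off on each. So (4) holds for every Lipschitz $\chi$ with compact support in $\{z>0\}$. Take
$$\chi_j=\eta(jz)\big(1-\eta(|x|/j)\big),$$
where $\eta$ is a smooth step from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Then $|\nabla\chi_j|^2w$ is at most $Ce^{-|x|^2/4}$ and tends to $0$ pointwise. Dominated convergence and (4) show that $v$ is locally constant.

Lemma 2(b) now gives $A=0$ on $S$. The same argument applies below $\Pi$. Any other regular point is a limit of these or lies in an open piece of $\Pi$. So $A=0$ on the whole regular part.

Thus, near any regular point, $\Sigma$ agrees with a hyperplane $\Lambda$. It passes through $0$ because $x^\perp=-2H=0$. The set where this agreement holds is open and closed in $\Lambda\setminus\operatorname{sing}\Sigma$, which is connected by (F3). So $\Sigma$ contains $\Lambda$. Each such hyperplane contributes $1$ to the Gaussian area, so there is only one. It is not vertical, since $\Sigma_1\cap\Sigma_2=\emptyset$. ∎

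## 5. Proof of Theorem 1

Let $p,q\in M_t$ lie on the same vertical line. Call $(p,q,t)$ a *defect* if

- $p\ne q$, or
- $p=q$ and this point is singular or has a vertical tangent plane.

The *height* of the defect is $\frac12(z(p)+z(q))$. Defects form a closed set, because the flow is a graph over $\Pi$ near any regular point with non-vertical tangent plane. By (G) and symmetry, all defects at time $0$ have height $0$.

**Claim.** *All defects have height $0$.*

Suppose not. After a reflection, some defect at a time $t\le T$ has positive height. Take $R$ large. The cone contains no vertical ray, so by (F4) the set $M\cap\{|x'|\le R,\ t\le T\}$ is compact, with $|x|\le CR$ on it. Let $s>0$ be the greatest height of a defect in this set, and call the defects in it of height $s$ *critical*. Let $t_0>0$ be the first time at which there is a critical defect.

Write $x^*=(x',2s-z)$, and let $N=M^*$ be the reflected flow.

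### Step 1. For large $R$, no critical defect has $|p'|=R$

This step takes place in the smooth region (F4) and uses only classical maximum principles.

First, $s=o(R)$ as $R\to\infty$. Otherwise, after scaling by $1/R$, a sequence of critical defects converges to a pair of points of $\mathcal C$ on one vertical line, with midpoint above $\Pi$. By (G) the two points coincide and the tangent plane there is not vertical. By (F4) the rescaled flows are then smooth graphs over $\Pi$ near that point, a contradiction.

Outside $B_{R/8}$, the hypersurface $M_t$ separates space into two sides, as $\mathcal C$ does. Let $\sigma(\cdot,t)$ be the signed Euclidean distance to $M_t$, negative on the side containing the positive $z$-axis. Define
$$v(x,t)=\sigma(x^*,t)\quad\text{on}\quad W=M\cap\{z\ge s,\ |x'|\ge R/2,\ t\le t_0\}.$$
Since $\mathcal C$ is symmetric, $x^*$ lies within $2s+o(1)=o(R)$ of $M_t$, whose curvature there is $O(1/R)$. So $v$ is smooth and bounded.

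Let $k_i$ be the principal curvatures of $M_t$ at the point nearest to $x^*$, and let $\xi$ be the unit normal of $N_t$ at $x^*$. The usual formulas for a distance function give
$$\Box v=\sum_i\frac{k_i^2\,v}{1+k_iv}+D^2\sigma(\xi,\xi).$$
Since $D^2\sigma(D\sigma,\cdot)=0$, the last term is bounded in absolute value by $C|\nabla v|^2$. As $|\nabla v|\le1$, we get
$$|\Box v|\le C(|v|+|\nabla v|).\tag{5}$$

Clearly $v=0$ where $z=s$. Suppose now that $z(x)>s$ and that either $t=0$, or $|x'|\le R$ and $t<t_0$. There is no defect of height at least $s$ on this vertical line at time $t$. So the upward ray from $x^*$ meets $M_t$ only at $x$, and transversally. Hence $v(x,t)>0$.

It follows that $v\ge0$ on $W$. Indeed, for large $K$ and any $\varepsilon>0$, (5) prevents $v+\varepsilon e^{Kt}(1+|x|^2)$ from having a first zero.

Suppose that $(p,q,t_0)$ is critical, with $|p'|=R$ and $z(p)\ge s$. Then $v(p,t_0)=0$. By (F4), $M_{t_0}$ is transverse to $\{|x'|=R\}$. So every backward neighbourhood of $(p,t_0)$ in $W$ contains points with $|x'|<R$, $z>s$ and $t<t_0$, where $v>0$.

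If $z(p)>s$, this contradicts the strong maximum principle for (5). If $z(p)=s$, then $p=q$ has a vertical tangent plane. So $M_{t_0}$ and $N_{t_0}$ are tangent at $p$, and $\nabla v(p,t_0)=0$. In graph coordinates over that plane, $\{z\ge s\}$ is a fixed half-space. This contradicts the classical Hopf boundary lemma [PW, Chapter 3].

Fix such an $R$. For Steps 2 and 3, translate vertically so that the reflecting plane is $\{z=0\}$.

### Step 2. A uniform hyperbolic gap

Let $Z$ be the set of triples $(x,y,t)$ with $t\le t_0$, $x\in M_t$, $y\in N_t$, and $x,y\in\{z>0,\ |x'|\le R\}$. We show that, for some $\kappa>0$,
$$d(x,y)\ge\kappa\qquad\text{for all }(x,y,t)\in Z\text{ with }t<t_0.\tag{6}$$

Suppose a sequence in $Z$ has $d(x_i,y_i)\to0$. A subsequence converges to a triple $(x,x,t)$, and *$(x,x^*,t)$ is then a critical defect*. This is clear if $z(x)>0$. If $z(x)=0$, note that
$$|x_i'-y_i'|=o\big(z(x_i)+z(y_i)\big).$$
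So the chords of $M_{t_i}$ from $x_i$ to $y_i^*$ become vertical, and $(x,t)$ cannot be a regular point with non-vertical tangent plane.

Together with Step 1 and the choice of $t_0$, this has two consequences.

1. There is $\kappa>0$ with $d\ge\kappa$ on the part of $Z$ where $t=0$, $|x'|=R$ or $|y'|=R$.
2. For each $t_1<t_0$, the function $G(d)$ is bounded on $Z\cap\{t\le t_1\}$.

Suppose (6) fails, for this $\kappa$, at a time $t_1<t_0$. For small $\varepsilon>0$, the function
$$z(x)\big(G(d(x,y))-G(\kappa)\big)-\varepsilon t$$
has a positive supremum $m$ on $Z\cap\{t\le t_1\}$. Along a maximizing sequence, $z(x)$ stays away from $0$ by item 2. So does $z(y)$, because $d<\kappa$. Hence $m$ is attained at some $(p,q,\tau)\in Z$.

By item 1, $\tau>0$ and $|p'|,|q'|<R$. The point $(p,\tau)$ is regular, since otherwise it would give a defect higher than the critical ones. Define $r$ on $M$ near $(p,\tau)$ by
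$$zG(r)=zG(\kappa)+\varepsilon t+m.$$
Then $r$ satisfies the hypothesis of Lemma 2, but $\Box(zG(r))=\varepsilon>0$. This contradiction proves (6).

### Step 3. There is no critical defect

Let $(p,q,t_0)$ be critical. By Step 1, $|p'|<R$.

If $p\ne q$, say $z(p)>0$, then $p\in M_{t_0}\cap N_{t_0}$. By (F1), both $M_t$ and $N_t$ have points converging to $p$ as $t\uparrow t_0$. This contradicts (6).

If $p=q$, then $z(p)=0$. Dilations about $p$ preserve $d$, so by (6) any tangent shrinker at $(p,t_0)$ satisfies the hypothesis of Lemma 3. It is therefore a non-vertical hyperplane with multiplicity one. By unit-regularity, $(p,t_0)$ is regular with non-vertical tangent plane, so it is not a defect.

This proves the Claim.

### Step 4. Smoothness and symmetry

Return to the original coordinates. By the Claim, $M$ is regular and locally a graph over $\Pi$ wherever $z\ne0$. This is the smoothness assertion. The Claim also says that two distinct points of $M_t$ on one vertical line are mirror images.

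It remains to show that
$$U=\{(x,t)\in M:(\bar x,t)\notin M\}$$
is empty. This set is open in $M$ and misses $\{t=0\}$ and $\{z=0\}$. It is also closed in $\{z\ne0\}$. Indeed, if $(x,t)$ and $(\bar x,t)$ both lie in $M$ and $z(x)\ne0$, then the two local graphs through them must be mirror images.

Suppose $U\neq\emptyset$. For small $\varepsilon>0$, the function
$$h=|z|-\varepsilon\big(|x|^2+(2n+1)t\big)$$
attains a positive maximum on $U$, at a regular point with $t>0$. There $\Box h\ge0$, whereas direct computation gives $\Box h=-\varepsilon$. So $U=\emptyset$, and every $M_t$ is symmetric.

Finally, $\mu_t=\mathcal H^n\llcorner M_t$ off $\Pi$, and the reflection fixes $\Pi$ pointwise. Hence $\mu_t$ is symmetric. ∎

Applying Theorem 1 to every hyperplane containing the axis recovers [C2, Corollary 1.2] without short-time smoothness. That is, a flow as in Theorem 1 out of a rotationally symmetric double cone of entropy less than two is rotationally symmetric and smooth off the axis.
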